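\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\val}{val}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{A first order theorem for local gauge algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
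Let $\fl$ be a Lie algebra of matrix differential operators that depend on
arbitrary functions, and are allowed to act on their own coefficients. We prove
that, if the orders of these operators are bounded, then one pseudodifferential
change of frame brings all of them to order at most one.

We deduce that in a local theory of finitely many bosonic fields, with finitely
many irreducible first class constraints, a gauge transformation that fixes a
background acts on its physical perturbations with order at most one. The field
content and the structure functions are arbitrary. In particular, such
constraints can generate neither Lifshitz scaling with exponent $z>1$, nor the
higher derivative translations attached to minimally coupled fields of spin
$s\geq 3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C_1,\dots,C_q$ be local functions of finitely many canonical fields, that
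is, functions of the fields and of finitely many of their spatial derivatives.
They are {\em first class constraints} if their Poisson brackets are
combinations of the $C_a$ and their derivatives, with local coefficients
\cite{HT}. They then generate gauge transformations depending on $q$ arbitrary
functions. A gauge transformation that fixes a given background acts linearly
on the physical perturbations of that background. In general relativity, this is
how the Hamiltonian constraint propagates gravitational waves, with frequency
$|\xi|$ at wave vector $\xi$.

Whether the frequencies can grow faster than $|\xi|$ is a question that comes up
in two places. Ho\v{r}ava's proposal for quantum gravity \cite{H} needs
frequencies of size $|\xi|^z$ with $z>1$, and obtains them by giving up the
local first class Hamiltonian constraint. One would like to know whether this
sacrifice can be avoided. Hojman, Kucha\v{r} and Teitelboim \cite{HKT} recovered
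Einstein's constraints from their algebra. Without prescribing the algebra,
Farkas and Martinec \cite{FM} and then Gomes and Shyam \cite{GS} proved rigidity
theorems for theories of a single metric whose Hamiltonian constraint is
quadratic in the momenta. These results do not address additional fields,
additional constraints, or a general dependence on the momenta.

The second place is higher spin theory. The gauge transformations of a minimally
coupled field of spin $s$ should act on matter with eigenvalues of size
$|\xi|^{s-1}$. Weinberg \cite{W} excluded such couplings for $s\geq 3$ under
assumptions on the scattering matrix. On the classical side, it has been expected
since the work of Berends, Burgers and van Dam \cite{BBD} that finitely many
spins cannot close such a gauge algebra. The obstructions are usually found by
examining low orders of perturbation theory, as in \cite{BBL}; see \cite{BBS} for
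a survey.

When neither the structure functions nor the operators depend on the fields, the
problem belongs to the theory of local Lie algebras. Kirillov \cite{Ki} proved
that a local Lie bracket on a line bundle has order at most one. For constant
coefficients and any rank, one has the structure theory of finite Lie conformal
algebras and pseudoalgebras \cite{DK, BDK}. Constraint algebras are more general:
they are essentially Lie$^*$ algebroids in the sense of \cite{BD}, and that
structure theory does not apply to them.

In Sections \ref{prelim} and \ref{main} we prove a version of Kirillov's theorem
that allows any rank and any dependence on the fields, Theorem \ref{first}. The
proof needs no classification. We choose a filtration adapted to the operator
whose powers grow fastest. The leading terms of the operators then commute, and
have a generalized weight decomposition with some nonzero weight. If the growth
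rate exceeds one, a trace computation shows that weights attached to different
test functions Poisson commute, and this forces them to vanish. The growth rate
is that of Katz \cite[\S 11]{Ka}, and the trace computation is adapted from the
proof of Gabber's involutivity theorem \cite{Ga}, in the simplified form due to
Knop; see \cite{Gi}.

Theorem \ref{first} describes generic field configurations, whereas symmetric
backgrounds are very special. In Section \ref{gauge} we pass from the former to
the latter by means of a valuation. The outcome is Theorem \ref{background},
which answers the above question in the negative for all irreducible local
systems of bosonic fields, on flat as well as curved backgrounds. Unlike
\cite{FM, GS}, it does not single out general relativity; on the other hand, it
puts no restriction on the form of the constraints.

Locality is meant in the strict sense throughout: the constraints and the
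structure functions may be arbitrary power series in the fields, but they involve
a bounded number of derivatives. The example that closes the paper shows that our
theorem on gauge systems fails if this number may grow with the order of
perturbation theory.

\section{Preliminaries on differential modules}\label{prelim}

We fix a field $\kk$ of characteristic zero and an integer $d\geq 1$, and write
$x=(x_1,\dots,x_d)$. Let $F$ be a field containing $\kk(x)$, with commuting
derivations $\partial_1,\dots,\partial_d$ that extend the
$\partial/\partial x_i$.

\subsection{Differential operators and symbols}

The ring $D=F[\partial_1,\dots,\partial_d]$ is a Noetherian domain, so it has a
skew field of fractions $Q$. The order of a differential operator extends to a
function $\deg:Q\to\Z\cup\{-\infty\}$ satisfying
\[
\deg(qq')=\deg q+\deg q',\qquad \deg(q+q')\leq\max(\deg q,\deg q').
\]
The degree of a matrix is the largest degree of its entries.

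Set $E=F(\xi_1,\dots,\xi_d)$, and let $\Gamma\subset E$ be the graded subring
spanned by the homogeneous rational functions. Its nonzero homogeneous elements
are invertible, so graded $\Gamma$-modules have homogeneous bases. The principal
symbol $q\mapsto\bar q$ identifies $\gr Q$ with $\Gamma$. We let $\partial_i$
act on $E$ through the coefficients, and put
\begin{equation}\label{poisson}
\{a,a'\}=\sum_i\Big(\frac{\partial a}{\partial \xi_i}\,\partial_i a'
-\partial_i a\,\frac{\partial a'}{\partial \xi_i}\Big).
\end{equation}
The commutator $[q,q']$ has degree at most $\deg q+\deg q'-1$, and its symbol in
that degree is $\{\bar q,\bar q'\}$. This is standard for $q,q'\in D$, and extends
to $Q$ by $[q^{-1},q']=-q^{-1}[q,q']q^{-1}$. The derivations in \eqref{poisson}
extend uniquely to an algebraic closure $\overline E$ of $E$, hence so does the
bracket.

A $\kk$-derivation $X$ of $F$ is {\em evolutionary} if it commutes with all
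$\partial_i$. It then acts on $D$ coefficientwise, and extends to a derivation of
$Q$ with $\deg X(q)\leq\deg q$.

\begin{rem}\label{triangular}
Let $P(f)=\sum_\alpha(\partial^\alpha f)\,m_\alpha$ be a finite sum, where
$f\in\kk[x]$ and the $m_\alpha$ lie in a $\kk[x]$-module. Evaluation on monomials
gives a triangular system with invertible diagonal. Hence
$m_\alpha=\sum_{\gamma\leq\alpha}c_{\alpha\gamma}P(x^\gamma)$, where the
$c_{\alpha\gamma}\in\kk[x]$ do not depend on $P$. In particular, $P$ vanishes on
$\kk[x]$ only if all $m_\alpha$ are zero.
\end{rem}

\subsection{Norms}

Let $V$ be a left $Q$-vector space of finite dimension $n$. Choose a basis, and
let $|v|$ be the largest degree of the coordinates of $v$. A different basis
changes $|v|$ by a bounded amount. A {\em norm} on $V$ is a function
$\nu:V\to\frac1N\Z\cup\{-\infty\}$, for some integer $N\geq 1$, such that
\[
\nu(qv)=\deg q+\nu(v),\qquad \nu(v+w)\leq\max(\nu(v),\nu(w)),
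\]
and such that $\nu(v)-|v|$ is bounded for $v\neq 0$. It defines a graded
$\Gamma$-module $\gr V=\bigoplus_t V_{\leq t}/V_{<t}$. We write $\bar v$ for the
class of $v\neq0$ in degree $\nu(v)$.

\begin{lemma}\label{orthogonal}
The $\Gamma$-module $\gr V$ has rank $n$. If $\bar e_1,\dots,\bar e_n$ is a
homogeneous basis of it, then $e_1,\dots,e_n$ is a basis of $V$, and
\begin{equation}\label{orth}
\nu\Big(\sum_i q_ie_i\Big)=\max_i\big(\deg q_i+\nu(e_i)\big).
\end{equation}
\end{lemma}
\begin{proof}
Vectors with independent classes satisfy \eqref{orth}, so they are independent.
Thus $\gr V$ has rank $n'\leq n$. For a positive integer $t$, the module
$V_{\leq t}/V_{\leq -t}$ over the ring $\{q\mid \deg q\leq 0\}$ has length $2tn'$.
If $\nu$ is replaced with $|\cdot|$, the length is $2tn$. As $\nu-|\cdot|$ is
bounded, letting $t$ grow gives $n'=n$.
\end{proof}

An additive map $P:V\to V$ has {\em degree at most $a$} if $\nu(Pv)\leq\nu(v)+a$
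for all $v$. It then induces a map of degree $a$ on $\gr V$, its {\em symbol} in
that degree.

\subsection{Connections and slopes}

A {\em connection} on a left $D$-module $M$ is a $\kk$-linear map
$\nabla:M\to M$ such that
\[
\nabla(qm)=X(q)m+q\nabla m,\qquad q\in D,\ m\in M,
\]
for some evolutionary derivation $X$. It extends to $Q\otimes_D M$, where the same
rule holds for all $q\in Q$. Connections with $X=0$ are just $D$-linear maps.

\begin{lemma}\label{extremal}
Let $S$ be a set of connections on $V$, and $\rho\geq 0$ a rational number. Assume
that $V$ is spanned by vectors $v$ for which
\[
\nu(v)=\sup\big\{\,|\nabla_1\cdots\nabla_jv|-j\rho\ \big|\ j\geq 0,\
\nabla_1,\dots,\nabla_j\in S\,\big\}
\]
is finite. Then $\nu$ is a norm, for which all elements of $S$ have degree at most
$\rho$. If $\rho=1$, then $V$ has a basis in which the matrices of all elements of
$S$ have degree at most one.
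\end{lemma}
Here the matrix $(a_{ij})$ of $\nabla$ is defined by $\nabla e_i=\sum_j a_{ij}e_j$.
\begin{proof}
By the Leibniz rule, $\nabla_1\cdots\nabla_j(qv)$ is a sum of terms
$q'\nabla_{i_1}\cdots\nabla_{i_l}v$ with $l\leq j$ and $\deg q'\leq\deg q$. Hence
$\nu(qv)\leq\deg q+\nu(v)$, and equality follows by using $q^{-1}$. Clearly
$\nu(v)\geq|v|$ and $\nu(v+w)\leq\max(\nu(v),\nu(w))$. Expanding in a basis on which
$\nu$ is finite, we see that $\nu-|\cdot|$ is bounded. The finite values of $\nu$
lie in $\Z+\Z\rho$, and $\nu(\nabla v)\leq\nu(v)+\rho$ for $\nabla\in S$ by
construction.

If $\rho=1$, these values are integers. Multiply the vectors of a basis as in
Lemma \ref{orthogonal} by powers of $\partial_1$, so that $\nu(e_i)=0$, and apply
\eqref{orth}.
\end{proof}

\begin{lemma}\label{slope}
For every connection $\nabla$ on $V$ there are a rational number
$\rho(\nabla)\geq0$ and a constant $c$ such that
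\[
|\nabla^jv|\leq|v|+j\rho(\nabla)+c,\qquad v\in V,\ j\geq0.
\]
Moreover, they can be chosen so that, if $\rho(\nabla)>0$, some $v\in V$ satisfies
$|\nabla^jv|\geq j\rho(\nabla)-c$ for all $j$.
\end{lemma}
\begin{proof}
Let $e$ run over a basis of $V$. The subspace $W=\sum_iQ\nabla^ie$ has a basis
$e,\nabla e,\dots,\nabla^{s-1}e$. Write $\nabla^se=\sum_{i<s}a_i\nabla^ie$, and set
\[
\rho_e=\max\Big(0,\ \max_i\frac{\deg a_i}{s-i}\Big),\qquad
\nu\Big(\sum_{i<s}q_i\nabla^ie\Big)=\max_i(\deg q_i+i\rho_e).
\]
This is a norm on $W$, at bounded distance from the restriction of $|\cdot|$, and
$\nabla$ has degree at most $\rho_e$ for it. So $|\nabla^je|-j\rho_e$ is bounded
above. Lemma \ref{extremal} gives the first claim, with
$\rho(\nabla)=\max_e\rho_e$.

If $\rho_e>0$, the symbol of $\nabla$ on $\gr W$ is $\Gamma$-linear. It is given by
a companion matrix which is not nilpotent, since $\deg a_i=(s-i)\rho_e$ for some
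$i$. No power of it kills the cyclic vector $\bar e$, whence
$\nu(\nabla^je)=j\rho_e$ for all $j$.
\end{proof}

We call $\rho(\nabla)$ the {\em slope} of $\nabla$.

\subsection{Finite gauge algebras}

A family $\nabla_f$, $f\in\kk[x]$, of connections on $M$ is {\em local} if for
each $m\in M$ there is a finite expansion
\[
\nabla_fm=\sum_\alpha(\partial^\alpha f)\,m_\alpha,
\]
with $m_\alpha\in M$ independent of $f$. A {\em finite gauge algebra} on $M$ is a
Lie algebra $\fl$ over $\kk$ of connections on $M$ such that:
\begin{itemize}
\item[(L)] every element of $\fl$ is the member $f=1$ of a local family contained
in $\fl$;
\item[(F)] for every $m\in M$, the $F$-span of $\fl\,m$ is finite-dimensional.
\end{itemize}

\begin{ex}\label{kirillov}
Suppose that $F^r$ carries a Lie bracket given by a bidifferential operator, and
write $[b,c]=A_bc$, where $A_b$ is a matrix over $D$. The maps
$\omega\mapsto\omega A_b$ on the module $D^r$ of rows form a finite gauge algebra.
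Indeed, $f\mapsto A_{fb}$ gives a local family, and the orders of the $A_b$ are
bounded.
\end{ex}

\begin{ex}
On $M=D$, the right multiplications by all differential operators satisfy (L) but
not (F). The $\kk$-multiples of right multiplication by $\partial_1^2$ satisfy (F)
but not (L). Both algebras contain elements of slope $2$.
\end{ex}

\section{The order of a finite gauge algebra}\label{main}

This section contains the proof of the following statement.

\begin{thm}\label{first}
Let $\fl$ be a finite gauge algebra on a $D$-module $M$, and assume that
$V=Q\otimes_DM$ is finite-dimensional. Then $V$ has a norm for which all elements
of $\fl$ have degree at most one, and a basis in which all their matrices have
degree at most one.
\end{thm}

In Example \ref{kirillov} with $r=1$, a change of basis does not affect degrees,
and we get back Kirillov's bound on the order of the bracket. We may assume that
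$n=\dim V>0$, and we use the same notation for elements of $M$ and their images
in $V$.

\subsection{A common norm}

\begin{prop}\label{common}
There are a rational number $\rho\geq1$ and a norm $\nu$ on $V$ for which all
elements of $\fl$ have degree at most $\rho$, and such that, if $\rho>1$, the symbol
in degree $\rho$ of some $Y\in\fl$ is not nilpotent.
\end{prop}
\begin{proof}
Let $\fg$ be the $F$-span of $\fl$, viewed as a space of operators on $M$. Then
$[\fg,\fg]\subset\fg$ and $[\fg,F]\subset F$. Choose $m_1,\dots,m_n\in M$ forming a
basis of $V$, and let $\fg_0\subset\fg$ consist of the operators that kill all of
them. By (F), there are $Y_1,\dots,Y_t\in\fl$ with
$\fg=FY_1+\dots+FY_t+\fg_0$.

Let $U_j$ be the $F$-span of all products of at most $j$ elements of $\fg$. Modulo
$U_{j-1}$, a product of $j$ elements is symmetric and $F$-multilinear in its
factors, so we may move all factors from $\fg_0$ to the right. By induction,
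$U_jm_i$ is spanned over $F$ by the elements
\[
Y_1^{j_1}\cdots Y_t^{j_t}m_i,\qquad j_1+\dots+j_t\leq j.
\]
Set $\rho=\max(1,\rho(Y_1),\dots,\rho(Y_t))$. Applying Lemma \ref{slope} $t$ times,
we find a constant $c$ such that $|v|\leq j\rho+c$ for all $v\in U_jm_i$ and all $j$.
Lemma \ref{extremal} now provides $\nu$, with finite values in some group
$\frac1N\Z$ that contains $\rho$.

If $\rho>1$, some $Y=Y_i$ has slope $\rho$. Were the $s$-th power of its symbol
zero, $Y^s$ would have degree at most $s\rho-1/N$. This contradicts the lower bound
in Lemma \ref{slope}.
\end{proof}

By Lemma \ref{extremal}, it remains to prove that $\rho=1$. Until the end of the
section {\em we assume that $\rho>1$}.

\subsection{Weights}

Let $\nabla_f\in\fl$ be a local family with $\nabla_1=Y$, and let $\sigma_f$ be the
symbol of $\nabla_f$ in degree $\rho$. The commutator $[\nabla_f,q]$ has degree at
most $\deg q$, and $[\nabla_f,\nabla_g]\in\fl$ has degree at most $\rho$. Therefore
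the $\sigma_f$ are $\Gamma$-linear and commute with each other. Let $\cA$ be the
graded commutative $\Gamma$-algebra they generate.

The space $\overline E\otimes_\Gamma\gr V$ is the direct sum of its generalized
weight spaces for $\cA$. As $\sigma_1$ is not nilpotent, there is a weight
$\chi:\cA\to\overline E$ with $\chi(\sigma_1)\neq0$. We fix it, and set
$\lambda_f=\chi(\sigma_f)$.

\begin{lemma}\label{localweight}
There is a finite expansion $\lambda_f=\sum_\alpha(\partial^\alpha f)\mu_\alpha$,
with $\mu_\alpha\in\overline E$ independent of $f$.
\end{lemma}
\begin{proof}
After clearing denominators, we may find $m_1,\dots,m_n\in M$ whose classes form a
basis of $\gr V$. Write
$\nabla_fm_i=\sum_{|\alpha|\leq c}(\partial^\alpha f)m_{i,\alpha}$. By Remark
\ref{triangular}, $m_{i,\alpha}=\sum_\gamma c_{\alpha\gamma}\nabla_{x^\gamma}m_i$.
Put $s_\alpha=\sum_\gamma c_{\alpha\gamma}\sigma_{x^\gamma}\in\cA$. Then $\sigma_f$
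and $\sum_{|\alpha|\leq c}(\partial^\alpha f)s_\alpha$ agree on each $\bar m_i$, so
they are equal. Take $\mu_\alpha=\chi(s_\alpha)$.
\end{proof}

Introduce commuting variables $T_f$ of degree $\rho$, one for each $f\in\kk[x]$.
Extend \eqref{poisson} to the graded ring $\Gamma[T]$ by treating the $T_f$ as
constants. For $p\in\Gamma[T]$, let $p(\sigma)\in\cA$ be its value at
$T_f=\sigma_f$.

\begin{lemma}\label{trace}
If $p,p'\in\Gamma[T]$ are homogeneous and $p(\sigma),p'(\sigma)$ are nilpotent,
then $\tr\,\{p,p'\}(\sigma)=0$.
\end{lemma}
\begin{proof}
Let $a,a'$ be the degrees of $p,p'$. Replace each monomial
$\bar q\,T_{f_1}\cdots T_{f_l}$ with an operator $q\nabla_{f_1}\cdots\nabla_{f_l}$.
This gives operators $P,P'$ on $V$ of degrees at most $a,a'$, with symbols
$p(\sigma),p'(\sigma)$. Moving a factor $\nabla_f$ past another factor produces an
error whose degree is lower by at least $\rho$. Since $\rho>1$, only commutators of
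two coefficients contribute in degree $a+a'-1$. Thus
\begin{equation}\label{commutator}
[P,P']\text{ has degree at most }a+a'-1,\text{ with symbol }\{p,p'\}(\sigma).
\end{equation}
This does not use nilpotence, and applies in particular when one of the two
operators is multiplication by an element of $Q$.

Let $\cJ\subset\cA$ be the ideal generated by the homogeneous nilpotent elements.
It consists of commuting nilpotent matrices, so $\cJ^n=0$. Choose a homogeneous
basis $\bar e_1,\dots,\bar e_n$ of $\gr V$ such that each $\cJ^l\gr V$ is spanned by
a part of it, and let $l(i)$ be the largest $l$ with $\bar e_i\in\cJ^l\gr V$. Put
$\nu_i=\nu(e_i)$, and write
\[
Pe_i=\sum_jB_{ij}e_j,\qquad P'e_i=\sum_jB'_{ij}e_j.
\]
By \eqref{orth}, $\deg B_{ij}\leq a+\nu_i-\nu_j$ and
$\deg B'_{ij}\leq a'+\nu_i-\nu_j$. As $p(\sigma),p'(\sigma)\in\cJ$, equality in
either bound forces $l(j)>l(i)$.

Denote by $(v)_i$ the $i$-th coordinate of $v$, and consider
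$\tau=\sum_i([P,P']e_i)_i\in Q$. By \eqref{commutator}, $\deg\tau\leq a+a'-1$, and
the symbol of $\tau$ in that degree is $\tr\,\{p,p'\}(\sigma)$. On the other hand,
from $PP'e_i=\sum_jB'_{ij}Pe_j+\sum_j[P,B'_{ij}]e_j$ and the symmetric formula we get
\[
\tau=\sum_{i,j}[B'_{ij},B_{ji}]+\sum_{i,j}\big([P,B'_{ij}]e_j\big)_i
-\sum_{i,j}\big([P',B_{ij}]e_j\big)_i.
\]
We check that every summand has degree less than $a+a'-1$.

The inequalities $l(j)>l(i)$ and $l(i)>l(j)$ exclude each other. Hence
$\deg B'_{ij}+\deg B_{ji}<a+a'$, which settles the first sum. A term of the second
sum has degree at most $a+\deg B'_{ij}-1+\nu_j-\nu_i$, so we only need to consider
the case $\deg B'_{ij}=a'+\nu_i-\nu_j$. Then $l(j)>l(i)$. By \eqref{commutator}, the
symbol of $[P,B'_{ij}]$ belongs to $\cA$, so it maps $\bar e_j$ into
$\cJ^{l(j)}\gr V$. Elements of this submodule have no component along $\bar e_i$,
and the bound is again strict. The third sum is treated in the same way.
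\end{proof}

\begin{prop}\label{involution}
For all $f,g\in\kk[x]$,
\[
\{\lambda_f,\lambda_g\}=0,\qquad
\sum_i\xi_i\frac{\partial\lambda_f}{\partial\xi_i}=\rho\lambda_f.
\]
\end{prop}
\begin{proof}
The characteristic polynomial of $\sigma_f$ is a homogeneous element of
$\Gamma[T_f]$. By the Euclidean algorithm, so is its monic squarefree part $p_f$.
The element $p_f(\sigma)$ is nilpotent, and $\lambda_f$ is a simple root of $p_f$.
Let $\kappa_f\neq0$ be the value of $dp_f/dT_f$ at $\lambda_f$. If $\delta$ is one
of the derivations $\partial_i$, $\partial/\partial\xi_i$, then
\begin{equation}\label{implicit}
(\delta p_f)(\lambda_f)=-\kappa_f\,\delta\lambda_f.
\end{equation}
The second claim follows from \eqref{implicit} and Euler's identity for $p_f$.

Set $w=\{p_f,p_g\}$. For $s\geq0$ we have
\[
\{p_f,w^sp_g\}=w^{s+1}+p_g\{p_f,w^s\},
\]
and the last term takes a nilpotent value at $\sigma$. Lemma \ref{trace}, applied
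to $p_f$ and $w^sp_g$, gives $\tr w(\sigma)^{s+1}=0$. So $w(\sigma)$ is nilpotent.
Using \eqref{implicit}, we obtain
$0=\chi(w(\sigma))=\kappa_f\kappa_g\{\lambda_f,\lambda_g\}$.
\end{proof}

\subsection{Proof of Theorem \ref{first}}

By Lemma \ref{localweight}, $g\mapsto\lambda_g$ is a differential operator. It is
nonzero because $\lambda_1\neq0$; let $s$ be its order. Then
$g\mapsto\{\lambda_1,\lambda_g\}$ is a differential operator of order at most $s+1$.
Its part of order $s+1$, written as a polynomial in variables
$\eta_1,\dots,\eta_d$, is
\[
\Big(\sum_i\frac{\partial\lambda_1}{\partial\xi_i}\,\eta_i\Big)
\Big(\sum_{|\alpha|=s}\mu_\alpha\eta^\alpha\Big).
\]
This product vanishes, by Proposition \ref{involution} and Remark
\ref{triangular}, and its second factor does not. Hence
$\partial\lambda_1/\partial\xi_i=0$ for all $i$, and Proposition \ref{involution}
yields $\rho\lambda_1=0$. This contradiction shows that $\rho=1$. \qed

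\section{Symmetries of backgrounds in gauge theory}\label{gauge}

\subsection{Preliminaries on gauge systems}

Let $u=(u^1,\dots,u^n)$ be finitely many fields, measured from a chosen background,
which is thus given by $u=0$. The ring of {\em local functions} is
\[
R=\bigcup_{m\geq0}\kk[[\,x,\ u^j_\alpha\mid 1\leq j\leq n,\ |\alpha|\leq m\,]],
\]
with the total derivatives $\partial_i$, so that $u^j_\alpha=\partial^\alpha u^j$.
Smooth functions on finite jet spaces give elements of $R$ by Taylor expansion. Let
$\fm\subset R$ be the ideal of series that vanish at $u=0$, and $K$ the fraction
field of $R/\fm=\kk[[x]]$.

We use the standard formalism of \cite{O}. The {\em linearization} of $f\in R$ is
the row $\ell(f)\in R[\partial]^n$ with entries
$\sum_\alpha(\partial f/\partial u^j_\alpha)\partial^\alpha$. It satisfies
\[
\ell(fg)=f\ell(g)+g\ell(f),\qquad \ell(\partial_if)=\partial_i\circ\ell(f).
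\]
The linearization of a column of functions is the matrix with the corresponding
rows. A column $g\in R^n$ defines the {\em evolutionary vector field}
$X=\sum(\partial^\alpha g^j)\,\partial/\partial u^j_\alpha$, with $Xu=g$. Its Lie
derivative on rows is
\[
\nabla_X\omega=X(\omega)+\omega\,\ell(Xu),
\]
and one has
\begin{equation}\label{lie}
\nabla_X\ell(f)=\ell(Xf),\qquad[\nabla_X,\nabla_{X'}]=\nabla_{[X,X']}.
\end{equation}

Let $C$ be a column of {\em constraints} $C_1,\dots,C_q\in\fm$, where $q\geq0$, and
let $I$ be the ideal generated by all $\partial^\alpha C_a$. Let $G$ be an
$n\times r$ matrix over $R[\partial]$. For a {\em parameter} $b\in R^r$, denote by
$X_b$ the evolutionary vector field with $X_bu=Gb$. We call $(C,G)$ a {\em gauge
system} if:
\begin{itemize}
\item[(G1)] $X_bI\subset I$ for all $b\in R^r$;
\item[(G2)] for all $b,c\in R^r$ there is $b'\in R^r$ with
$[X_b,X_c]u\equiv Gb'\bmod I$.
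\end{itemize}
Thus the gauge algebra only has to close on the constraint surface. Note that (G1)
amounts to $\ell(C)G\equiv0\bmod I$.

\begin{rem}\label{fieldindep}
It is enough to check (G1) and (G2) for $b,c\in\kk[x]^r$, provided that
$b'=B(b,c)$ for a bidifferential operator $B$ over $R$. Indeed, by Remark
\ref{triangular} the resulting congruences hold coefficient by coefficient, and for
general parameters one can then take $b'=B(b,c)+X_bc-X_cb$.
\end{rem}

\begin{ex}\label{hamiltonian}
Suppose that the fields are canonical, with constant invertible Poisson matrix
$\Pi$, and that the constraints are first class:
\[
\Big\{\int b\cdot C,\int c\cdot C\Big\}=\int B(b,c)\cdot C
\]
for all test functions $b,c$, where $B$ is a bidifferential operator with local
coefficients. The Hamiltonian vector field of $\int b\cdot C$ is $X_b$, for
$G=\Pi\,\ell(C)^*$, where $^*$ denotes the formal adjoint. Varying $c$ gives (G1).
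The Hamiltonian vector field of $\int B(b,c)\cdot C$ agrees with $X_{B(b,c)}$ modulo
$I$, which gives (G2). So $(C,G)$ is a gauge system, with $r=q$.
\end{ex}

Let $C_0$ and $G_0$ be the matrices $\ell(C)$ and $G$ at $u=0$, and let $Q_0$ be the
skew field of fractions of $K[\partial]$. The system is {\em irreducible} if $C_0$
has rank $q$ and $G_0$ has rank $r$ over $Q_0$. In Example \ref{hamiltonian}, this
just says that the linearized constraints satisfy no differential identity, as is
the case for general relativity on flat space. We set
\[
V_0=\{\omega\in Q_0^n\mid\omega G_0=0\}\big/Q_0^q\,C_0 .
\]
Its elements are the gauge invariant linear observables of a perturbation, modulo
the linearized constraints. Its dimension $n-q-r$ is the dimension of the reduced
phase space per point.

A {\em Killing parameter} is an element $\varepsilon\in R^r$ such that
$G\varepsilon\in\fm^n$, that is, such that $X_\varepsilon$ fixes the background. Let
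$L_\varepsilon$ be the matrix $\ell(G\varepsilon)$ at $u=0$. The linearized flow of
$X_\varepsilon$ is $\dot u=L_\varepsilon u$. By (G1) and \eqref{lie}, the map
$\omega\mapsto\omega L_\varepsilon$ preserves the row space of $C_0$. By (G2), each
$L_\varepsilon G_0c$ with $c\in\kk[x]^r$ has the form $G_0b'$, so this map also
preserves the condition $\omega G_0=0$. Therefore $L_\varepsilon$ acts on $V_0$.

\subsection{A generic point near the background}

From now on, $(C,G)$ is an irreducible gauge system.

\begin{lemma}\label{valuation}
There are a prime ideal $\fp$ with $I\subset\fp\subset\fm$, and a valuation ring
$\cO$ of the fraction field $F$ of $R/\fp$, with maximal ideal $\fn$, such that:
\begin{itemize}
\item $\fp$ is stable under all $\partial_i$ and all $X_b$;
\item $R/\fp\subset\cO$, and $\fn\cap(R/\fp)=\fm/\fp$;
\item $\cO$ and $\fn$ are stable under all $\partial_i$, and under $X_\varepsilon$ for
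every Killing parameter $\varepsilon$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $S=\prod_{m\geq0}S_m$ be the completion by degree of the polynomial ring over
$K$ in the variables $u^j_\alpha$. Then $R\subset S$ and $\fm=R\cap S_{\geq1}$. As
$C_0$ has rank $q$, the linear parts $y_{a,\alpha}$ of the $\partial^\alpha C_a$ are
independent over $K$. Complete them by elements $z_\beta$ to a basis of $S_1$. The
continuous $K$-algebra endomorphism of $S$ given by
\[
y_{a,\alpha}\mapsto\partial^\alpha C_a,\qquad z_\beta\mapsto z_\beta
\]
induces the identity on the associated graded ring, so it is a filtered
automorphism. If $J$ is the closure of $IS$, it follows that $S/J$ is isomorphic, as
a filtered ring, to the completion of $K[z]$. Hence $S/J$ is a domain, and
$\val f=\sup\{m\mid f\in J+S_{\geq m}\}$ defines a valuation on it.

The derivations $\partial_i$ and $X_b$ extend continuously to $S$, since they map
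$S_{\geq m+1}$ into $S_{\geq m}$. They preserve $I$, hence $J$. Moreover,
$\partial_i$ and $X_\varepsilon$ preserve each $S_{\geq m}$. So they do not decrease
$\val$ on $S/J$, nor, by the quotient rule, on its fraction field. Take
$\fp=R\cap J$ and $\cO=\{f\in F\mid\val f\geq0\}$.
\end{proof}

The field $F$ contains $K$, so that Section \ref{prelim} applies to it, and each
$X_b$ induces an evolutionary derivation of $F$. We regard $\ell(C)$, $G$ and
$\ell(Gb)$ as matrices over $D=F[\partial]$, and abbreviate $\nabla_{X_b}$ to
$\nabla_b$.

\begin{prop}\label{generic}
The operators $\nabla_b$, $b\in R^r$, induce a finite gauge algebra on
\[
M=\{\omega\in D^n\mid\omega G=0\}\big/D^q\,\ell(C).
\]
\end{prop}
\begin{proof}
If $f\in I$, then $\ell(f)$ maps into $D^q\ell(C)$. By (G1) and \eqref{lie}, each
$\nabla_b$ preserves $D^q\ell(C)$. By (G2) and \eqref{lie},
$[\nabla_b,\nabla_c]=\nabla_{b'}$ on $D^n/D^q\ell(C)$. For $c\in\kk[x]^r$ we have
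\[
(\nabla_b\omega)(Gc)=X_b\big(\omega(Gc)\big)-\omega\big([X_b,X_c]u\big),
\]
where rows of operators are applied to columns of functions. If $\omega G=0$, the
right-hand side vanishes by (G2), so $(\nabla_b\omega)G=0$. We thus obtain a Lie
algebra of connections on $M$.

Write $Gb=\sum_{a,\alpha}G_{a,\alpha}\,\partial^\alpha b_a$, a finite sum with
$G_{a,\alpha}\in R^n$. Then $\ell(Gb)=G\ell(b)+G'_b$, where
$G'_b=\sum_{a,\alpha}(\partial^\alpha b_a)\,\ell(G_{a,\alpha})$. If $\omega G=0$, it
follows that
\[
\nabla_b\omega=X_b(\omega)+\omega G'_b.
\]
The order of this row is bounded independently of $b$, which proves (F). The
coefficients of $\omega$ involve finitely many of the $u^j_\alpha$, so the same
formula shows that $f\mapsto\nabla_{fb}$ is a local family. This proves (L).
\end{proof}

The residue field $K'=\cO/\fn$ is a differential field extension of $K$. Let
$Q'\supset Q_0$ be the skew field of fractions of $K'[\partial]$. Reduction modulo
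$\fn$ is a ring homomorphism $\pi:\cO[\partial]\to K'[\partial]$ that does not raise
orders. It maps $\ell(C)$, $G$, $\ell(G\varepsilon)$ to $C_0$, $G_0$, $L_\varepsilon$.

\begin{lemma}\label{lifting}
Let $A$ be an $n\times r$ matrix over $\cO[\partial]$ such that $\pi(A)$ has rank
$r$. Then the left kernel of $\pi(A)$ in $(Q')^n$ is spanned by the rows
$\pi(\omega)$, where $\omega\in\cO[\partial]^n$ and $\omega A=0$.
\end{lemma}
\begin{proof}
Let $w$ be the dimension of the span of these rows. It suffices to show that
$w\geq n-r$. The left kernel of $A$ contains $n-r$ independent rows in $D^n$, say of
order at most $c$. So the space $Z_m$ of its rows in $D^n$ of order at most $m$ has
dimension at least $(n-r)\binom{m-c+d}{d}$ over $F$, for $m\geq c$.

Finitely generated torsion-free modules over a valuation ring are free. Hence
$Z_m\cap\cO[\partial]^n$ is a direct summand of the $\cO$-module of all rows of order
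at most $m$, and its reduction has dimension $\dim_FZ_m$ over $K'$. On the other
hand, a $w$-dimensional subspace of $(Q')^n$ projects injectively onto some $w$
coordinates. Therefore $\dim_FZ_m\leq w\binom{m+d}{d}$, and we conclude by letting
$m$ grow.
\end{proof}

\subsection{The order of a Killing symmetry}

\begin{thm}\label{background}
Let $(C,G)$ be an irreducible gauge system. Then $V_0$ has a basis in which the
matrix of $L_\varepsilon$ has degree at most one for every Killing parameter
$\varepsilon$.
\end{thm}
\begin{proof}
Set $V'=Q'\otimes_{Q_0}V_0$. This is the left kernel of $G_0$ in $(Q')^n$, modulo the
row space of $C_0$. Each $X_\varepsilon$ induces an evolutionary derivation
$X'_\varepsilon$ of $K'$ that vanishes on $K$. Hence
$\nabla'_\varepsilon\omega=X'_\varepsilon(\omega)+\omega L_\varepsilon$ defines a
connection on $V'$, which restricts to $L_\varepsilon$ on $V_0$. Furthermore,
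$\nabla_\varepsilon$ preserves $\cO[\partial]^n$, and
$\pi\nabla_\varepsilon=\nabla'_\varepsilon\pi$.

Apply Lemma \ref{lifting} to $\ell(C)^*$, with $q$ in place of $r$, and take adjoints.
We obtain an $n\times(n-q)$ matrix $H$ over $\cO[\partial]$ such that $\ell(C)H=0$ and
$\pi(H)$ has rank $n-q$. The left kernel of $\pi(H)$ is then exactly the row space of
$C_0$. So $\omega\mapsto\omega\,\pi(H)$ embeds $V'$ in $(Q')^{n-q}$, and
$\deg(\omega\,\pi(H))$ differs by a bounded amount from $|\omega|$ on $V'$.

Let $\omega\in\cO[\partial]^n$ satisfy $\omega G=0$. The module $M$ of Proposition
\ref{generic} has rank at most $n$, and multiplication by $H$ induces a $Q$-linear map
$Q\otimes_DM\to Q^{n-q}$. By Theorem \ref{first}, there is a constant $c$ such that
\[
\deg\big((\nabla_{\varepsilon_1}\cdots\nabla_{\varepsilon_j}\omega)H\big)\leq j+c
\]
for all $j$ and all Killing parameters $\varepsilon_1,\dots,\varepsilon_j$. The row on
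the left has its entries in $\cO[\partial]$, so we may apply $\pi$. With a new constant
$c$, we get
\[
|\nabla'_{\varepsilon_1}\cdots\nabla'_{\varepsilon_j}\pi(\omega)|\leq j+c.
\]
The rows $\pi(\omega)$ span $V'$, by Lemma \ref{lifting} applied to $G$. By Lemma
\ref{extremal}, a bound of the same form holds for every vector of $V'$, and in
particular for every vector of $V_0$. Another application of Lemma \ref{extremal},
now to $V_0$ and the maps $L_\varepsilon$, completes the proof.
\end{proof}

\begin{cor}\label{nilpotent}
If $L_\varepsilon$ has degree at most $z$ for some norm on $V_0$, where $z>1$, then its
symbol in degree $z$ is nilpotent.
\end{cor}
\begin{proof}
Otherwise, no power of the symbol kills some basis vector $\bar e$ of $\gr V_0$. Then
$\nu(eL_\varepsilon^j)=\nu(e)+jz$ for all $j$, which contradicts Theorem
\ref{background}.
\end{proof}

Suppose now that $\kk=\C$ and that $C_0$, $G_0$, $L_\varepsilon$ have constant
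coefficients. Replacing $\partial$ with $\xi$, we obtain a $\C(\xi)$-vector space
\[
W=\{\omega\in\C(\xi)^n\mid\omega G_0(\xi)=0\}\big/\C(\xi)^q\,C_0(\xi).
\]
It is dual to the space of plane waves that satisfy the linearized constraints, taken
modulo gauge. Up to factors of $i$, the eigenvalues of $L_\varepsilon(\xi)$ on $W$ are
the frequencies of the physical modes under the flow of $X_\varepsilon$.

\begin{cor}\label{dispersion}
Let $T^h+c_1T^{h-1}+\dots+c_h$ be the characteristic polynomial of
$L_\varepsilon(\xi)$ on $W$. Then $c_l$ is a polynomial in $\xi$ of degree at most $l$.
In particular, all frequencies are bounded by a constant multiple of $1+|\xi|$.
\end{cor}
\begin{proof}
A basis of $W$ is also a basis of $V_0$. If $\Lambda$ is the matrix of $L_\varepsilon$
in this basis, Theorem \ref{background} gives $\deg\Lambda^j\leq j+c$. Extend the
valuation $-\deg$ to an algebraic closure of $\C(\xi)$. Every eigenvalue $\lambda$ of
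$\Lambda$ satisfies $j\deg\lambda\leq\deg\Lambda^j$, hence $\deg\lambda\leq1$ and
$\deg c_l\leq l$. Finally, our polynomial is a monic divisor of
$\det(T-L_\varepsilon(\xi))$, so its coefficients lie in $\C[\xi]$ by Gauss's lemma.
\end{proof}

\begin{rem}
If time evolution is generated by the first class constraints, then the lapse and
shift of a stationary background form a Killing parameter. On a homogeneous
background, Corollary \ref{dispersion} thus excludes a dispersion relation with
exponent $z>1$ for any propagating mode, whatever other fields are present. A local
bosonic theory with such a mode must lack a local first class Hamiltonian constraint,
or else its canonical formulation must be singular or reducible at that background.
\end{rem}

\begin{rem}
Suppose that a Killing parameter of Minkowski space acts on a multiplet $\phi$ of
physical fields of equal mass by
\[
\delta\phi=g\,\varepsilon^{\mu_1\dots\mu_{s-1}}
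\partial_{\mu_1}\cdots\partial_{\mu_{s-1}}\phi ,
\]
where $g$ is a constant matrix and $\varepsilon\neq0$ is a constant symmetric traceless
tensor. This is the transformation attached to minimal coupling with a gauge field of
spin $s$. The polynomial defined by $\varepsilon$ does not vanish identically on the
light cone. Hence a nonzero eigenvalue of $g$ produces frequencies of size
$|\xi|^{s-1}$ along some ray. For $s\geq3$, Corollary \ref{dispersion} shows that $g$
is nilpotent, and so $g=0$ if it is real symmetric or antisymmetric. This is
Weinberg's conclusion \cite{W}, obtained here from locality and closure of the
constraints. On curved backgrounds, Corollary \ref{nilpotent} plays the same role.
\end{rem}

\subsection{A counterexample with unboundedly many derivatives}

In the examples below $d=1$, there are no constraints, and we specify $X_b$ for
$b\in\kk[x]$, as in Remark \ref{fieldindep}. In each of them, $\varepsilon=1$ is a
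Killing parameter. The first two show that the form of Theorem \ref{background} cannot
be improved.

\begin{ex}
The formulas $X_bv=\partial(b(1+v))$ and $X_bu=b\,\partial u$ describe the action of
vector fields on a density $1+v$ and a scalar $u$. Here $V_0$ is one-dimensional and
$L_1=\partial$, so the bound is attained.
\end{ex}

\begin{ex}
The vector fields given by $X_bv=\partial b$, $X_bu=0$, $X_bw=b\,\partial^5u$ commute.
Here $V_0$ is two-dimensional, and $L_1$ acts on it by a nilpotent matrix of order $5$.
So a change of basis is needed in general.
\end{ex}

We finally drop the bound on the number of derivatives. Let $S$ be the completion by
degree of $\kk[[x]][\partial^i\tau,\partial^iu\mid i\geq0]$, for two fields $\tau,u$.
Each homogeneous component of an element of $S$ is still a local function.

\begin{prop}\label{counter}
There are commuting evolutionary vector fields $X_b$, $b\in\kk[x]$, on $S$ such that
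$X_b\tau=\partial b$ and $X_bu=bw$, where $w\in S$ is independent of $b$ and equals
$\partial^2u$ up to terms of degree at least two.
\end{prop}
\begin{proof}
Define $w_j\in S$, $j\geq0$, by
\[
w_0=u,\qquad w_{j+1}=\partial w_j-\tau w_{j+2}.
\]
These equations have a unique solution, found by induction on the degree in the
variables $\partial^i\tau$ and then on $j$. The linear part of $w_j$ is $\partial^ju$,
so the $\partial^i\tau$ and the $w_j$ form a system of coordinates on $S$. Define a
continuous $\kk[[x]]$-linear derivation by
\[
X_b(\partial^i\tau)=\partial^{i+1}b,\qquad X_bw_j=bw_{j+2}.
\]
It commutes with $\partial$, because
\[
X_b(\partial w_j)=X_b(w_{j+1}+\tau w_{j+2})
=(\partial b)w_{j+2}+b(w_{j+3}+\tau w_{j+4})=\partial(bw_{j+2}).
\]
Since $X_bX_cw_j=bc\,w_{j+4}$ and $X_bX_c(\partial^i\tau)=0$, these vector fields
commute with each other. Take $w=w_2$.
\end{proof}

This system describes the heat equation on an arbitrary curve in spacetime, expanded
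in powers of the slope $\tau$ of the curve. It satisfies (G1), (G2) and irreducibility
with $S$ in place of $R$, yet $L_1$ acts on $V_0$ as $\partial^2$. Its gauge algebra
closes to all orders in the fields. Theorem \ref{background} therefore cannot be proved
by finding an obstruction at some fixed order of perturbation theory.

\end{document}
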